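\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\V}{\mathcal{V}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1} :\\}{\ $\blacksquare$\par\medskip}

\title{On almost K\"ahler structures and completeness\\ in non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what remains of the Goldberg--Sekigawa theorem without compactness. We prove that
every almost K\"ahler structure compatible with a complete K\"ahler metric of non-negative
Ricci curvature is parallel. This settles the complete version of the Goldberg problem for
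Calabi--Yau metrics in all dimensions, with no assumption on volume growth or curvature decay.
In the second part we show that completeness is needed even for positive Einstein constant. In
every even dimension at least $6$ there are K\"ahler--Einstein metrics of positive scalar
curvature carrying a non-integrable almost K\"ahler structure. Consequently, in every odd
dimension at least $7$ there are Einstein $K$-contact structures which are not Sasakian.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^{2n},g)$ be a connected Riemannian manifold with Levi-Civita connection $\nabla$. An
orthogonal almost complex structure $J$ on $M$ has a fundamental form $\Omega=g(J\cdot,\cdot)$.

\begin{defi}
The pair $(g,J)$ is almost K\"ahler if $d\Omega=0$. It is strictly almost K\"ahler if, in
addition, $J$ is not integrable, or equivalently $\nabla J\neq 0$.
\end{defi}

Goldberg \cite{Gol} conjectured that no compact Einstein manifold is strictly almost K\"ahler.
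Sekigawa \cite{Sek} proved this for non-negative scalar curvature by an integral formula. Boyer
and Galicki \cite{BG} obtained the odd dimensional counterpart: compact Einstein $K$-contact
manifolds are Sasakian (see also \cite{ADM2}). We refer to \cite{AD} for a survey.

The r\^ole of compactness depends on the sign of the Einstein constant. In the negative case
there are complete strictly almost K\"ahler examples. The first ones are due to Alekseevsky,
and Apostolov, Dr\u{a}ghici and Moroianu \cite{ADM} found some in every even dimension at least
$6$. In the Ricci flat case there are incomplete examples, due to Nurowski and Przanowski
\cite{NP} and to Tod. In both \cite{ADM} and \cite{NP} the metric is K\"ahler for a second
complex structure. Two questions are left by these results.

\begin{itemize}
\item[(A)] Can a complete Ricci flat metric be strictly almost K\"ahler? In particular, can a
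complete Ricci flat K\"ahler metric carry such a structure?
\item[(B)] For positive scalar curvature, do the theorems of Sekigawa and of Boyer and Galicki
hold locally?
\end{itemize}

Concerning (A), Ghosh \cite{Gho} recently proved integrability in dimension $4$, assuming
maximal volume growth and square integrable curvature. Sections 2 and 3 answer (A) for K\"ahler
metrics. There is no restriction on the dimension or on the geometry at infinity, and the
Einstein condition is not needed.

\begin{teo}\label{main}
Let $(M^{2n},g,I)$ be a complete K\"ahler manifold with $\Ric\geq 0$. Then every almost
K\"ahler structure $J$ compatible with $g$ is parallel.
\end{teo}

No relation between $I$ and $J$ is assumed, and they may induce opposite orientations. The
closest earlier result is Theorem 1 of \cite{ADM}, on compact K\"ahler manifolds whose Ricci
tensor has two constant non-negative eigenvalues. There $J$ is obtained by changing the sign of
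$I$ on one eigenbundle, and the proof uses Sekigawa's formula. Our argument involves no
integration, and it extends that theorem to complete manifolds.

\begin{coro}\label{cor}
Let $(M^{2n},g,I)$ be a complete K\"ahler manifold.\\
(i) If $g$ is Ricci flat, it admits no strictly almost K\"ahler structure. If its holonomy is
$SU(n)$ with $n\geq 3$, the only compatible almost K\"ahler structures are $\pm I$.\\
(ii) If $\Ric$ has exactly two eigenvalues, both constant and non-negative, then the universal
cover of $M$ is a product of two K\"ahler--Einstein manifolds.
\end{coro}

Section 4 deals with (B). The strictly almost K\"ahler Einstein metrics we know of in the
literature all have non-positive scalar curvature. Likewise, the irreducible K\"ahler metrics
with two constant Ricci eigenvalues collected in \cite{ADM} all have a non-positive eigenvalue.
We show that in complex dimension at least $3$ there is no local restriction on the signs.

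\begin{teo}\label{local}
Let $n\geq 3$ and $\lambda,\mu\in\mathbb{R}$. On a domain of $\mathbb{C}^n$ there is a K\"ahler
metric $g$ such that:\\
(i) the Ricci tensor has the constant eigenvalues $\lambda$ and $\mu$, with complex
multiplicities $n-1$ and $1$;\\
(ii) $g$ admits a compatible almost K\"ahler structure whose Nijenhuis tensor vanishes
nowhere;\\
(iii) if $\lambda\neq\mu$, no open subset is a Riemannian product.
\end{teo}

The choice $\lambda=\mu>0$ shows that Sekigawa's theorem is not local, even among
K\"ahler--Einstein metrics. The same follows for the theorem of Boyer and Galicki.

\begin{coro}\label{contact}
In every odd dimension at least $7$ there are incomplete Einstein $K$-contact structures which
are not Sasakian.
\end{coro}

This complements the Einstein contact metrics recently constructed by Cappelletti-Montano
\cite{CM}. In those the CR structure is integrable and the Reeb field is not Killing. In ours
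the Reeb field is Killing and the CR structure is not integrable.

Let us also state what is not proved here. We do not treat (A) for metrics which are not
K\"ahler for any complex structure, so Theorem \ref{main} does not contain the result of
\cite{Gho}. We do not treat (B) in dimensions $4$ and $5$, nor the Goldberg conjecture for
negative scalar curvature.

\section{The anti-invariant part}

The purpose of this section is to reduce Theorem \ref{main} to the case when $I$ and $J$
commute. The discussion is entirely local. We first fix notation.

Let $(M^{2n},g,I)$ be K\"ahler, with K\"ahler form $\omega=g(I\cdot,\cdot)$. If $n=1$ then
$J=\pm I$, so we assume $n\geq 2$. The metric on forms is normalized so that the monomials in
an orthonormal coframe have unit length. Let $L$ be exterior multiplication by $\omega$ and
$L^{\star}$ its adjoint. By the K\"ahler identities, the operator
$\Delta=dd^{\star}+d^{\star}d$ commutes with $L^{\star}$ and preserves types.

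Any real $2$-form splits as $\Omega=\alpha+\sigma$, where $\alpha(I\cdot,I\cdot)=\alpha$ and
$\sigma(I\cdot,I\cdot)=-\sigma$. We shall use the pointwise Hodge--Riemann identity
\begin{equation}\label{HR}
\tfrac12 (L^{\star})^2(\Omega\wedge\Omega)=(L^{\star}\Omega)^2-|\alpha|^2+|\sigma|^2 .
\end{equation}
The curvature operator of a K\"ahler metric vanishes on anti-invariant $2$-forms. For such a
form the Weitzenb\"ock formula therefore reads
\begin{equation}\label{W}
\Delta\sigma=\nabla^{\star}\nabla\sigma+\sigma(\Ric\,\cdot,\cdot)+\sigma(\cdot,\Ric\,\cdot).
\end{equation}

The next lemma is obtained by applying $L^{\star}$ to a harmonic product of harmonic forms.
This device was used by Nagy \cite[Lemma 3.1]{Nag} for formal K\"ahler metrics. For a related
uniqueness result on K\"ahler--Einstein surfaces see \cite{DN}.

\begin{lema}\label{par}
Let $(M^{2n},g,I)$ be K\"ahler with $\Ric\geq 0$. Let $\Omega=\alpha+\sigma$ be the fundamental
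form of an almost K\"ahler structure compatible with $g$. Then $\nabla\sigma=0$.
\end{lema}

\begin{pf}
The Hodge star of $\Omega^k$ is a constant multiple of $\Omega^{n-k}$. Hence $\Omega$ and
$\Omega\wedge\Omega$ are closed and coclosed. It follows that $\Delta$ annihilates the form
$\sigma$ and the functions
\[
f=L^{\star}\Omega,\qquad h=\tfrac12 (L^{\star})^2(\Omega\wedge\Omega).
\]
Since $|\alpha|^2+|\sigma|^2=n$, equation \eqref{HR} gives $h=f^2+2|\sigma|^2-n$. At a given
point take an orthonormal basis $\{e_j\}$ of eigenvectors of $\Ric$, with eigenvalues
$r_j\geq 0$. By \eqref{W},
\[
0=-\tfrac12\Delta h=|df|^2+2|\nabla\sigma|^2+2\sum_{j<k}(r_j+r_k)\,\sigma(e_j,e_k)^2 .
\]
Every term on the right is non-negative, so all of them vanish.
\end{pf}

\begin{pro}\label{red}
Let $(M^{2n},g,I)$ be K\"ahler with $\Ric\geq 0$, and let $(g,J)$ be almost K\"ahler. Then
\[
J=SJ_0+B,
\]
where $S$ and $B$ are parallel endomorphisms of $TM$ and $(g,J_0)$ is an almost K\"ahler
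structure commuting with $I$.
\end{pro}

\begin{pf}
Write $J=A+B$, where $A$ and $B$ are the skew-symmetric endomorphisms associated with $\alpha$
and $\sigma$. Then $A$ commutes with $I$ and $B$ anti-commutes with $I$. By Lemma \ref{par}, $B$
is parallel, and so $\alpha=\Omega-\sigma$ is closed.

The part of the equation $J^2=-1$ which commutes with $I$ is $A^2+B^2=-1$. Thus $A^2$ is
parallel, and so is the non-negative square root $S$ of $-A^2$. Let
\[
TM=\bigoplus_c E_c
\]
be the decomposition into eigenbundles of $S$. The eigenvalues $c\geq 0$ are constant. Each
$E_c$ is parallel and is preserved by $I$ and $A$. Accordingly $\alpha=\sum_{c>0}\alpha_c$,
with $\alpha_c$ a section of $\Lambda^2E_c^{\star}$.

Because $E_c$ is parallel, $d\alpha_c$ lies in $T^{\star}M\wedge\Lambda^2E_c^{\star}$. For
distinct values of $c$ these subbundles of $\Lambda^3(M)$ are mutually orthogonal. Hence
$d\alpha=0$ implies $d\alpha_c=0$ for every $c$.

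Now set $J_0=c^{-1}A$ on $E_c$ for $c>0$, and $J_0=I$ on $\ker S$. This is an orthogonal almost
complex structure commuting with $I$. Its fundamental form is the sum of the closed forms
$c^{-1}\alpha_c$ and of the restriction of $\omega$ to $\ker S$, which is parallel. Finally
$A=SJ_0$.
\end{pf}

\begin{rema}
If in addition $\Ric$ is positive definite at one point, the proof of Lemma \ref{par} gives
$\sigma=0$. In that case every compatible almost K\"ahler structure commutes with $I$, whether
or not $g$ is complete.
\end{rema}

\section{Commuting structures}

In this section we prove Theorem \ref{main}. We begin by recalling some facts about foliations
with complex leaves.

Let $(M,g,I)$ be K\"ahler and let
\begin{equation}\label{split}
TM=\V\oplus H
\end{equation}
be an orthogonal $I$-invariant splitting. Denote by $\omega_{\V}$ and $\omega_H$ the components
of $\omega$, and suppose that $d\omega_H=0$. Then $\V=\ker\omega_H$ is integrable and its leaves
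are complex submanifolds.

We identify $H$ with the normal bundle $TM/\V$. Along each leaf it carries the flat Bott
connection
\[
D_VX=[V,X]_H,\qquad V\in\Gamma(\V),\ X\in\Gamma(H).
\]
This connection preserves $\omega_H$, because $\mathcal{L}_V\omega_H=0$. Along a leaf, $(H,I)$
is also a holomorphic vector bundle, namely the normal bundle of a complex submanifold.

\begin{lema}\label{hol}
Along a leaf of $\V$, every $D$-parallel section of $H$ is holomorphic.
\end{lema}

\begin{pf}
The Dolbeault operator of $(TM,I)$ is $\bar\partial_VX=\frac12(\nabla_VX+I\nabla_{IV}X)$. Since
$\nabla$ is torsion free and $\nabla I=0$, this equals $\frac12([V,X]+I[IV,X])$. If $V$ is a
section of $\V$, so is $IV$. Projecting to $H$, we find that the Dolbeault operator of the
normal bundle is $\frac12(D_V+ID_{IV})$.
\end{pf}

The sign of the curvature of the normal bundle, which is the main point below, is classical in
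the theory of Monge--Amp\`ere foliations (see \cite{BK,Bur}). We derive it from a period
matrix, whose imaginary part also supplies positive harmonic functions. We shall then apply
Yau's theorem \cite{Yau}: on a complete Riemannian manifold with non-negative Ricci curvature,
every positive harmonic function is constant.

\begin{pro}\label{leaf}
In the situation of \eqref{split}, suppose that $d\omega_H=0$. Let $\Sigma$ be a leaf of $\V$
which is complete in the induced metric, and assume that the Ricci tensor of $M$ is non-negative
on $T\Sigma$. Then along $\Sigma$
\[
(\mathcal{L}_Vg)(X,Y)=0\qquad\mbox{for all } V\in\Gamma(\V) \mbox{ and } X,Y\in H .
\]
\end{pro}

\begin{pf}
We work on the universal cover of $\Sigma$, which is again complete. There $H$ has a
$D$-parallel frame $e_1,\dots,e_q,f_1,\dots,f_q$ with
\[
\omega_H(e_a,e_b)=\omega_H(f_a,f_b)=0,\qquad \omega_H(e_a,f_b)=\delta_{ab}.
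\]
The $e_a$ span a Lagrangian subspace, so they form a complex frame of $(H,I)$. In this frame
the Hermitian metric has the real matrix $G=(g(e_a,e_b))$.

By Lemma \ref{hol} all the $e_a$ and $f_a$ are holomorphic. Hence
\[
f_b=\sum_a Z_{ab}\,e_a
\]
for a matrix $Z$ of holomorphic functions, where $i$ acts as $I$. Put $P=\im Z$. Since
$\omega_H(e_a,Ie_b)=G_{ab}$, the relations $\omega_H(e_a,f_b)=\delta_{ab}$ become $GP=1$. Thus
$P$ is symmetric and positive definite, and its entries are pluriharmonic.

Let $\rho$ and $\rho_{\Sigma}$ be the Ricci forms of $M$ and $\Sigma$. The holomorphic
isomorphism $\det TM|_{\Sigma}=\det T\Sigma\otimes\det H$ is an isometry. Therefore
$\rho|_{\Sigma}=\rho_{\Sigma}-i\partial\bar\partial\log\det G$, that is
\begin{equation}\label{ric}
\rho_{\Sigma}=\rho|_{\Sigma}-i\partial\bar\partial\log\det P .
\end{equation}
On any holomorphic disc in $\Sigma$, with coordinate $t$, we have $P_{t\bar t}=0$, and
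$P_{\bar t}$ is the conjugate transpose of $P_t$. So
\[
\partial_t\partial_{\bar t}\log\det P=-\mathrm{Tr}\,(P^{-1}P_tP^{-1}P_{\bar t})
=-\big|P^{-1/2}P_tP^{-1/2}\big|^2\leq 0 .
\]
By \eqref{ric}, the leaf has non-negative Ricci curvature.

For each non-zero $v\in\mathbb{R}^q$ the function $v^TPv$ is positive and pluriharmonic. It is
harmonic because the leaf is K\"ahler, so it is constant by Yau's theorem. Hence $P$ is
constant, and so is the holomorphic matrix $Z$.

The equations $f_b=\sum_a(\mathrm{Re}\,Z_{ab}\,e_a+P_{ab}\,Ie_a)$ now show that the $Ie_a$ are
$D$-parallel. Thus $I$ is $D$-parallel on $H$, and so is $g|_H=\omega_H(\cdot,I\cdot)$. This is
the assertion.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
By Proposition \ref{red} it is enough to treat an almost K\"ahler structure $J_0$ commuting
with $I$. Then $-IJ_0$ is a symmetric involution. Its eigenbundles give a splitting
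\eqref{split}, with $J_0=I$ on $H$ and $J_0=-I$ on $\V$. We may assume that both are non-zero.
The forms $\omega_H+\omega_{\V}$ and $\omega_H-\omega_{\V}$ are closed. Hence $\omega_H$ and
$\omega_{\V}$ are closed, and both distributions are integrable.

The leaves of a foliation of a complete manifold are complete, so Proposition \ref{leaf}
applies to every leaf of $\V$. For sections $X,Y$ of $H$ and $V$ of $\V$, the integrability of
$H$ then gives
\[
0=(\mathcal{L}_Vg)(X,Y)=-g(\nabla_XY+\nabla_YX,V)=-2g(\nabla_XY,V).
\]
Thus $H$ is totally geodesic. Exchanging the two distributions, $\V$ is totally geodesic too.
The splitting is therefore parallel, and so is $J_0$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor}]
(i) The first assertion is a special case of Theorem \ref{main}. For $n\geq 3$ the commutant of
$SU(n)$ in $\mathrm{End}(\mathbb{R}^{2n})$ is spanned by $1$ and $I$, which gives the second.\\
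(ii) Let $H$ and $\V$ be the eigenbundles of the eigenvalues $\lambda\neq\mu$. We argue as in
\cite[Lemma 1]{ADM}. The forms $\omega=\omega_H+\omega_{\V}$ and
$\rho=\lambda\omega_H+\mu\omega_{\V}$ are closed, so $\omega_H-\omega_{\V}$ defines an almost
K\"ahler structure. It is parallel by Theorem \ref{main}, and the de Rham decomposition theorem
finishes the proof.
\end{pf}

\begin{rema}
The hypothesis $\Ric\geq 0$ cannot be replaced by any negative lower bound. This is seen by
rescaling the complete K\"ahler--Einstein examples of \cite{ADM}.
\end{rema}

\section{Incomplete examples}

We now prove Theorem \ref{local} and Corollary \ref{contact}. The metrics live on tube domains,
so we first recall the relevant formulae.

Let $\zeta^j=a^j+ix^j$ be coordinates on $\mathbb{C}^n$. Let $\Phi(x)$ be a function with
positive definite Hessian $(\Phi_{jk})$. Then
\[
g=\sum_{j,k}\Phi_{jk}\,(da^jda^k+dx^jdx^k)
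\]
is a K\"ahler metric, with K\"ahler form and Ricci form
\begin{equation}\label{tube}
\omega=2i\partial\bar\partial\Phi,\qquad \rho=-i\partial\bar\partial\log\det(\Phi_{jk}).
\end{equation}
We look for $\Phi$ as a sum of two convex functions whose Hessians have complementary kernels.
The fibration used for this is of the Siegel domain type underlying the negative examples of
\cite{ADM}. We put on its fibres Calabi's ansatz \cite{Cal} over a flat base, which allows any
Einstein constant. For a related bundle construction of almost K\"ahler Einstein metrics see
\cite[Section 5]{AD}.

Set $m=n-2\geq 1$. Write the coordinates as
$(\tau,z,w)\in\mathbb{C}\times\mathbb{C}^m\times\mathbb{C}$, with imaginary parts $(y,u,v)$. For
$y>0$ put
\[
s=v+\frac{|u|^2}{2y}.
\]
Given $\lambda$ and $\mu$, let $F(s)$ and $\psi(y)$ be the local solutions of
\begin{equation}\label{ode}
\begin{aligned}
(F')^mF''&=e^{-2\lambda F}, &\qquad F(0)&=0,& F'(0)&=1,\\
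\psi''&=y^me^{-2\mu\psi}, &\qquad \psi(1)&=0,& \psi'(1)&=0 .
\end{aligned}
\end{equation}
Let $M$ be a small ball about $(i,0,0)$ on which these are defined and $y$ and $F'$ are
positive. Then $F''$ and $\psi''$ are positive as well. We take
\[
\Phi=F(s)+\psi(y).
\]
It is convenient to use the coframe $d\tau,\theta_0,\theta_1,\dots,\theta_m$ of type $(1,0)$,
where
\[
\theta_0=dw+\sum_{k=1}^m\frac{u_k}{y}\,dz_k-\frac{|u|^2}{2y^2}\,d\tau,\qquad
\theta_k=dz_k-\frac{u_k}{y}\,d\tau\quad(1\leq k\leq m).
\]
We have $\im\theta_0=ds$ and $\im\theta_k=y\,d(u_k/y)$. It follows that
\begin{equation}\label{str}
d\theta_0=\frac{1}{2iy}\sum_{k=1}^m\theta_k\wedge\bar\theta_k,\qquad
d\theta_k=\frac{1}{2iy}\,(\bar\theta_k-\theta_k)\wedge d\tau .
\end{equation}

\begin{lema}\label{metric}
The function $\Phi$ defines on $M$ the K\"ahler metric $g=g_1+g_2$, where
\[
g_1=F''|\theta_0|^2+\frac{F'}{y}\sum_{k=1}^m|\theta_k|^2,\qquad g_2=\psi''|d\tau|^2 .
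\]
The $(1,1)$-forms $\omega_1$ and $\omega_2$ associated with $g_1$ and $g_2$ are closed, and
$\Ric=\lambda g_1+\mu g_2$.
\end{lema}

\begin{pf}
In the variables $(y,u,v)$ the Hessian of $s$ is $y^{-1}\sum_k(du_k-u_k\,dy/y)^2$. Hence
\[
\mathrm{Hess}\,F(s)=F''ds^2+\frac{F'}{y}\sum_{k=1}^m\Big(du_k-\frac{u_k}{y}\,dy\Big)^2,
\qquad \mathrm{Hess}\,\psi=\psi''dy^2 .
\]
This gives the formula for $g$. It also gives $\omega_1=2i\partial\bar\partial F(s)$ and
$\omega_2=2i\partial\bar\partial\psi(y)$, which are closed.

The coframe $(dy,\ du_k-u_k\,dy/y,\ ds)$ differs from $(dy,du_k,dv)$ by a unipotent triangular
matrix. Using \eqref{ode} we get
\[
\det(\Phi_{jk})=F''(F')^m\cdot y^{-m}\psi''=e^{-2\lambda F-2\mu\psi}.
\]
By \eqref{tube}, $\rho=\lambda\omega_1+\mu\omega_2$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{local}]
Part (i) is contained in Lemma \ref{metric}.

(ii) Let $J$ be the almost complex structure whose $(1,0)$-forms are spanned by
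$\theta_0,\dots,\theta_m$ and $d\bar\tau$. It is orthogonal for $g$, and its fundamental form
$\Omega=\omega_1-\omega_2$ is closed. By \eqref{str}, the components of type $(0,2)$ with
respect to $J$ are
\begin{equation}\label{nij}
(d\theta_0)^{0,2}=0,\qquad (d\theta_k)^{0,2}=\frac{1}{2iy}\,\bar\theta_k\wedge d\tau
\quad(1\leq k\leq m).
\end{equation}
Since $m\geq 1$, the Nijenhuis tensor $N$ of $J$ vanishes nowhere.

(iii) Suppose that $\lambda\neq\mu$ and that some open set is reducible. The metric is K\"ahler
and not flat, so a smaller open set is a product $U_1\times U_2$ of K\"ahler manifolds of
positive dimension. The Ricci tensor respects this product. Its $\mu$-eigenbundle is a complex
line bundle, so it is tangent to one factor, say $U_1$.

Now $J$ is obtained from the complex structure $I$ of $\mathbb{C}^n$ by changing the sign on
that eigenbundle. So $J$ is a product structure, equal to $I$ on $U_2$. Therefore
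$N(X,\cdot)=0$ for all $X\in TU_2$. By \eqref{nij}, the forms $d\tau,\theta_1,\dots,\theta_m$
vanish on $TU_2$. Hence $TU_2$ is their common kernel, and $TU_1=\ker\theta_0$. But by
\eqref{str}, $d\theta_0$ does not vanish on $\ker\theta_0$. This contradicts the integrability
of $TU_1$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{contact}]
Take $\lambda=\mu=2n+2$ above, and choose a $1$-form $\gamma$ on $M$ with $d\gamma=2\Omega$. On
$M\times\mathbb{R}$ set
\[
\eta=dt+\gamma,\qquad \tilde g=g+\eta\otimes\eta .
\]
Together with the horizontal lift of $J$, this is a contact metric structure. Its Reeb field
$\xi=\partial_t$ is Killing, so the structure is $K$-contact. For horizontal $X$ and $Y$, the
formulae for a Riemannian submersion with totally geodesic fibres \cite[Chapter 9]{Bes} give
\[
\widetilde{\Ric}(X,Y)=\Ric(X,Y)-2g(X,Y)=2n\,g(X,Y),\qquad \widetilde{\Ric}(\xi,\xi)=2n .
\]
The mixed term $\widetilde{\Ric}(\xi,X)$ is a multiple of $(d^{\star}\Omega)(X)$, which is
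zero. Thus $\tilde g$ is Einstein. The almost CR structure on $\ker\eta$ is integrable only if
$J$ is. So the structure is not Sasakian on any open set.
\end{pf}

\begin{rema}
(i) For $\lambda,\mu\geq 0$ these examples show that completeness cannot be dropped from Theorem
\ref{main}, or from Corollary \ref{cor}, (ii), for any pair of eigenvalues.\\
(ii) For $m=0$ the construction gives a product of two surfaces, and $J$ is integrable. This is
why it says nothing about question (B) in dimensions $4$ and $5$.
\end{rema}

\end{document}
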